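\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Higher integrability under anisotropic growth]{Higher integrability of the gradient under anisotropic generalized Orlicz growth conditions and its failure for systems}
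\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global higher integrability of the gradient for scalar minimizers with measurable coefficients under fully anisotropic generalized Orlicz growth, and local higher integrability for bounded ones. The gap between the lower and the upper growth exponent is arbitrary. A construction based on Besicovitch sets shows that both statements are false for systems, however small the gap is.
\end{abstract}

\maketitle

\section{Introduction}

We consider minimizers of the energy
\begin{align}
\label{eq:energy}
\int_\Omega F(x,\nabla u)\,dx,\qquad \phi(x,\xi)\le F(x,\xi)\le Q\,\phi(x,\xi),
\end{align}
in a bounded domain $\Omega\subset\R^n$. Here $F$ is only measurable in $x$, and the growth function $\phi$ depends on the whole vector $\xi$ and not just on its length. Examples are the orthotropic growth $\sum_i|\xi_i|^{p_i}$, its variable exponent version $\sum_i|\xi_i|^{p_i(x)}$, and functions such as $|\xi|^p+|\xi_1-\xi_2|^q$; see \cite{CGSW} for the background. We ask whether the energy density of a minimizer improves its own integrability, that is, whether $\phi(\cdot,\nabla u)\in L^{1+\varepsilon}$ for some $\varepsilon>0$.

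For isotropic growth this is one of the basic results of regularity theory. It goes back to Meyers, Gehring, and Giaquinta and Giusti \cite{Mey,Geh,GG} for powers, and it is known for Orlicz growth \cite{FS1,CF}, variable exponents \cite{Zhi} and double phase growth \cite{CM}. For isotropic generalized Orlicz growth the local result is due to Harjulehto, H\"ast\"o and Karppinen \cite{HHK} and the global one to Karppinen \cite{Kar}. Later work allows weights \cite{HL} and, in the double phase case, a capacity density condition \cite{BRS}.

For anisotropic growth the problem has, as far as we know, remained open. The known integrability results, such as \cite{Mar,ELM,Sch,BB,BBL,CPR}, come from differentiating the problem and need regularity of $F$ in $x$. With measurable coefficients one has local boundedness under a bound on the anisotropy \cite{FS2,Cia} and H\"older continuity when the exponents $p_i$ are very close \cite{DGV}; see \cite{CSV} for an account of the difficulties. The isotropic proof breaks down because a cut-off function $\eta$ produces the term $\phi(x,u\nabla\eta)$. This term grows at the rate of the fastest direction, whereas the energy controls $|\nabla u|$ only at the rate of the slowest one.

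We show that the answer is positive for scalar problems and negative for systems. The terminology is explained in Section \ref{sec:prop}. The assumptions (A1) and (A1-$n$) concern the $x$-dependence of $\phi$, and both hold automatically if $\phi=\phi(\xi)$.

\begin{thm}[Global higher integrability]
\label{thm:global}
Let $\phi\in\Phi_a(\R^n)$ satisfy (A0), (aInc)$_p$ and (aDec)$_q$ with any $1<p\le q<\infty$. Let $\Omega$ satisfy the measure density condition \eqref{eq:density}, as every convex domain does. Let $u$ be a $Q$-quasiminimizer of the $\K^f_\psi(\Omega)$-obstacle problem and set $h:=\phi(\cdot,\nabla f)+\phi(\cdot,\nabla\psi)$. Suppose that for some $M\ge1$ either
\begin{enumerate}[label=(\alph*)]
\item (A1) holds and $\int_\Omega h\,dx\le M$, or
\item (A1-$n$) holds, $|f|\le M$ and $\psi\le M$.
\end{enumerate}
Then there are $\varepsilon_0>0$ and $C$, depending only on $n,\phi,Q,c_*$ and $M$, such that
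\[
\int_\Omega\phi(x,\nabla u)^{1+\varepsilon}\,dx\le C\int_\Omega \big(h+h^{1+\varepsilon}\big)\,dx\qquad\text{for all }\varepsilon\in(0,\varepsilon_0].
\]
\end{thm}

\begin{thm}[Local higher integrability]
\label{thm:local}
Let $\phi\in\Phi_a(\R^n)$ satisfy (A0), (aInc)$_p$ and (aDec)$_q$ with any $1<p\le q<\infty$, and let $u$ be a local $Q$-quasiminimizer in $\Omega$. Suppose that either (A1) holds, or (A1-$n$) holds and $u$ is bounded. Then there is $\varepsilon_0>0$, depending only on $n,\phi,Q$ and in the second case on $\|u\|_\infty$, such that for $\varepsilon\in(0,\varepsilon_0]$
\[
u\in L^{q(1+\varepsilon)}_\loc(\Omega)\quad\Longrightarrow\quad\phi(\cdot,\nabla u)\in L^{1+\varepsilon}_\loc(\Omega).
\]
\end{thm}

\noindent The assumption on $u$ holds if $u$ is bounded, and by the Sobolev embedding it holds for small $\varepsilon$ if $\frac1p-\frac1q<\frac1n$. It cannot be weakened to $u\in L^q$ (Example \ref{exa:unbounded}).

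In the isotropic theory the same proof covers equations and systems. This is no longer so here. For $u=(u^1,u^2):\R^3\to\C^2\cong\R^4$ and $q>2$ let
\begin{align}
\label{eq:model}
\phi_q(\nabla u):=|\nabla u|^2+|\A u|^q,\qquad
\A u:=(\partial_1u^1+\partial_2u^2,\ \partial_2u^1+\partial_3u^2).
\end{align}
The function $\phi_q$ is even, convex and independent of $x$, and it satisfies (A0), (aInc)$_2$ and (aDec)$_q$.

\begin{thm}[Failure for systems]
\label{thm:systems}
Let $q>2$ and $Q>1$, and let $B$ be the unit ball of $\R^3$. There exist a Carath\'eodory integrand $F$, strictly convex in $\xi$ and with $\phi_q\le F(x,\cdot)\le Q\phi_q$, and linear boundary values for which the unique minimizer $u:B\to\C^2$ of $\int_BF(x,\nabla u)\,dx$ is continuous in $\overline B$, but
\[
\nabla u\notin L^{2+\varepsilon}_\loc(B)\qquad\text{for every }\varepsilon>0.
\]
\end{thm}

\noindent The classical counterexamples under nonstandard growth use either a large gap \cite{Gia,Mar} or a Lavrentiev phenomenon caused by the $x$-dependence of the growth \cite{ELM}. In Theorem \ref{thm:systems} the growth does not depend on $x$, and both $q-2$ and $Q-1$ are as small as we like.

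The proofs of Theorems \ref{thm:global} and \ref{thm:local} build on the idea of \cite{Kar}. There $u-f$ is extended by zero, the measure density condition gives a Poincar\'e inequality in balls crossing the boundary, and the test function $u-\eta(u-f)$ prepares the way for Gehring's lemma. We carry this out separately for each energy level $\lambda$, in balls dual to the convex set $\{\phi(x,\cdot)\le\lambda\}$. We also use all the test functions of one level at once, with cut-off functions whose sum is $1$, so that the terms $(u-f)\nabla\eta$ cancel. The outcome is a Lipschitz truncation in the sense of Acerbi and Fusco \cite{AF}, in the Whitney form of \cite{DKS}. The use of such truncations for self-improvement is due to Lewis \cite{Lew}, and a geometry depending on the level appears in the parabolic work of Kinnunen and Lewis \cite{KL}.

Theorem \ref{thm:systems} uses the curvature of the characteristic cone of $\A$. As in Fefferman's work on the ball multiplier \cite{Fef}, we place wave packets on the tubes of a Besicovitch set. This lifts a fixed portion of the energy by an arbitrarily large factor in height. The step is then iterated in the manner of convex integration, compare \cite{AFS}.

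\section{Properties of anisotropic $\Phi$-functions}
\label{sec:prop}

Throughout, $\Omega\subset\R^n$ is a bounded domain, $|A|$ is the Lebesgue measure of $A$, and $w_A=\fint_Aw\,dx$ is the mean value. The letters $c$ and $C$ stand for positive constants that may vary from line to line. Dependence on $\phi$ means dependence on the parameters $p,q,L$ and $H$ below.

\begin{defn}
A function $\phi:\R^n\times\R^n\to[0,\infty)$ is an \emph{anisotropic $\Phi$-function}, $\phi\in\Phi_a(\R^n)$, if $\phi(\cdot,\xi)$ is measurable for each $\xi$, and $\phi(x,\cdot)$ is even, convex and zero at the origin for each $x$.
\end{defn}

In Sections \ref{sec:prop}--\ref{sec:higher} we always assume the following, with $L\ge1$ and $1<p\le q<\infty$.
\begin{itemize}[leftmargin=2cm]
\item[(A0)] $L^{-1}\le\phi(x,\xi)\le L$ when $|\xi|=1$.
\item[(aInc)$_p$] $\phi(x,t\xi)\ge L^{-1}t^p\phi(x,\xi)$ when $t\ge1$.
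\item[(aDec)$_q$] $\phi(x,t\xi)\le Lt^q\phi(x,\xi)$ when $t\ge1$.
\end{itemize}
Together with convexity these give $\phi(x,\xi)>0$ for $\xi\ne0$ and
\begin{align}
\label{eq:triangle}
\phi(x,\xi+\xi')\le C\phi(x,\xi)+C\phi(x,\xi'),\qquad\phi(x,\xi)\le C(1+|\xi|)^q.
\end{align}

For $\lambda\ge1$ let $|\cdot|_{x,\lambda}$ be the norm whose closed unit ball is $\{\xi:\phi(x,\xi)\le\lambda\}$. This set lies between the Euclidean balls of radii $1/L$ and $(L^2\lambda)^{1/p}$. Hence for fixed $\lambda$ these norms are equivalent to the Euclidean norm, uniformly in $x$. Since $\phi(x,\xi)=\lambda$ when $|\xi|_{x,\lambda}=1$, we have
\begin{align}
\label{eq:norm}
\max\{t,L^{-1}t^p\}\le\frac{\phi(x,\xi)}\lambda\le Lt^q\qquad\text{if }t:=|\xi|_{x,\lambda}\ge1.
\end{align}
The dual norm and the \emph{intrinsic balls} of level $\lambda$ are
\[
|v|^*_{x,\lambda}:=\max\{\xi\cdot v:\phi(x,\xi)\le\lambda\},\qquad
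D_\lambda(x,r):=\{y:|y-x|^*_{x,\lambda}<r\}.
\]
Our continuity assumptions ask for a constant $H\ge1$ such that
\begin{align}
\label{eq:A1}
H^{-1}|\xi|_{x,\lambda}\le|\xi|_{y,\lambda}\le H|\xi|_{x,\lambda}\qquad\text{for all }\xi\in\R^n
\end{align}
in the following situations.
\begin{itemize}[leftmargin=2cm]
\item[(A1)] \eqref{eq:A1} holds when $\lambda\ge1$, $y\in D_\lambda(x,r)$ and $|D_\lambda(x,r)|\le1/\lambda$.
\item[(A1-$n$)] \eqref{eq:A1} holds when $\lambda\ge1$ and $y\in D_\lambda(x,1)$.
\end{itemize}
For an isotropic function the intrinsic balls are Euclidean and $|\xi|_{x,\lambda}=|\xi|/\phi^{-1}(x,\lambda)$. Then these are the conditions of the same names in \cite{HH,Kar}, written in terms of $\phi^{-1}$. In general our (A1) differs from the anisotropic condition of \cite{Has}, which uses Euclidean balls. Since $D_\lambda(x,1)$ has diameter at most $C\lambda^{-1/q}$, the function $\sum_i|\xi_i|^{p_i(x)}$ satisfies (A1-$n$) for all $\log$-H\"older continuous $p_i:\R^n\to[p,q]$.

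We say that $\Omega$ satisfies the \emph{measure density condition} if there is $c_*>0$ such that
\begin{align}
\label{eq:density}
|D_\lambda(x,r)\setminus\Omega|\ge c_*|D_\lambda(x,r)|\qquad\text{for all }x\in\partial\Omega,\ \lambda\ge1,\ r>0.
\end{align}
In the isotropic case this is the usual condition. As $D_\lambda(x,r)$ is symmetric about $x$, a convex domain satisfies it with $c_*=\frac12$ for every $\phi$.

Let $W^{1,\phi}(\Omega)$ consist of those $u\in W^{1,1}(\Omega)$ for which $\phi(\cdot,\nabla u)\in L^1(\Omega)$, and let $W^{1,\phi}_0(\Omega):=W^{1,\phi}(\Omega)\cap W^{1,1}_0(\Omega)$. Functions in the latter space are extended by zero to $\R^n$. Recall that $W^{1,1}_0(\Omega)$ is a lattice, and that it contains every function of $W^{1,1}(\Omega)$ that lies between two of its elements.

\begin{defn}
Let $f\in W^{1,\phi}(\Omega)$. Let $\psi\in W^{1,\phi}(\Omega)$, or let $\psi\equiv-\infty$ with the convention $\nabla\psi=0$. Set
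\[
\K^f_\psi(\Omega):=\{v\in f+W^{1,\phi}_0(\Omega):v\ge\psi\text{ a.e.}\}.
\]
A function $u\in\K^f_\psi(\Omega)$ is a \emph{$Q$-quasiminimizer of the $\K^f_\psi(\Omega)$-obstacle problem}, $Q\ge1$, if
\begin{align}
\label{eq:quasi}
\int_{\{u\ne v\}}\phi(x,\nabla u)\,dx\le Q\int_{\{u\ne v\}}\phi(x,\nabla v)\,dx\qquad\text{for all }v\in\K^f_\psi(\Omega).
\end{align}
A function $u$ is a \emph{local $Q$-quasiminimizer} in $\Omega$ if it is a $Q$-quasiminimizer of the $\K^u_{-\infty}(\Omega')$-obstacle problem for every domain $\Omega'\Subset\Omega$.
\end{defn}

Since $\nabla u=\nabla v$ almost everywhere in $\{u=v\}$, minimizers of \eqref{eq:energy} are $Q$-quasiminimizers. For the same reason, $\{u\ne v\}$ can be replaced in \eqref{eq:quasi} by any larger measurable subset of $\Omega$.

\section{Auxiliary results}

We begin with a Poincar\'e inequality whose constant does not depend on the shape of the ball.

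\begin{lem}
\label{lem:poincare}
Let $D=D_\lambda(x,r)$ and $w\in W^{1,1}(\R^n)$. Then
\[
\fint_D|w-w_D|\,dy\le2^{n+1}r\fint_D|\nabla w(y)|_{x,\lambda}\,dy.
\]
If $w=0$ in a set $A\subset D$ with $|A|\ge c|D|$, then $\fint_D|w|\,dy\le(1+c^{-1})\fint_D|w-w_D|\,dy$.
\end{lem}

\begin{proof}
For the first claim we may assume that $w$ is smooth. For $y,z\in D$ we have
\[
|w(y)-w(z)|\le2r\int_0^1|\nabla w(ty+(1-t)z)|_{x,\lambda}\,dt.
\]
We average over $y$ and $z$, integrating first in $y$ if $t\ge\frac12$ and first in $z$ otherwise. As $D$ is convex, the change of variables costs a factor of at most $2^n$. The second claim follows from $|w_D|=\fint_A|w-w_D|\,dy$.
\end{proof}

We use Gehring's lemma \cite{Geh} in its level set form, which does not refer to any geometry. For $k>0$ and $\varepsilon\in(0,1]$ write $\Theta_k(t):=t\min\{t,k\}^\varepsilon$. This function is increasing and $\Theta_k(at)\le a^2\Theta_k(t)$ for $a\ge1$.

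\begin{lem}[Gehring's lemma]
\label{lem:gehring}
Let $G,h\in L^1(\Omega)$ be non-negative and let $A,\lambda_0\ge1$. Suppose that
\begin{align}
\label{eq:level}
\int_{\{G>\lambda\}}G\,dx\le A\lambda^{1-\frac1p}\int_{\{G>\lambda\}}G^{\frac1p}\,dx+A\int_{\{h>\lambda\}}h\,dx
\end{align}
for all $\lambda\ge\lambda_0$. If $0<\varepsilon\le\frac{p-1}{2pA}$ and $k>0$, then
\[
\int_\Omega\Theta_k(G)\,dx\le2\lambda_0^\varepsilon\int_\Omega G\,dx+2A\int_\Omega\Theta_k(h)\,dx.
\]
\end{lem}

\begin{proof}
This is clear for $k\le\lambda_0$. Otherwise we multiply \eqref{eq:level} by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $(\lambda_0,k)$. With $G_k:=\min\{G,k\}$, Fubini's theorem gives
\[
\int_\Omega G(G_k^\varepsilon-\lambda_0^\varepsilon)\,dx\le\frac{pA\varepsilon}{p-1}\int_\Omega G^{\frac1p}G_k^{1-\frac1p+\varepsilon}\,dx+A\int_\Omega\Theta_k(h)\,dx.
\]
The first term on the right is at most $\frac12\int_\Omega\Theta_k(G)\,dx<\infty$ and can be absorbed.
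\end{proof}

The next lemma is a special case of \cite[Lemma 6.1]{Giu}.

\begin{lem}
\label{lem:iteration}
Let $Z:[1,2]\to[0,\infty)$ be bounded, $\vartheta\in[0,1)$ and $A,\gamma>0$. If $Z(s)\le\vartheta Z(t)+A(t-s)^{-\gamma}$ for $1\le s<t\le2$, then $Z(1)\le C(\vartheta,\gamma)A$.
\end{lem}

For systems we need a family of thin strips that overlap heavily in the middle and are disjoint at \emph{both} ends. We take the digit construction of a Besicovitch set from \cite[Section 1]{Wol} and leave out one digit.

\begin{lem}
\label{lem:besicovitch}
Let $k\ge3$ be an integer, $J:=\{0,\dots,k-2\}^k$ and
\[
\ell_d(t):=\sum_{i=1}^kd_ik^{-i}\Big(t-\frac ik\Big),\qquad d\in J.
\]
Then $\frac14k^k\le\#J\le k^k$, the slopes $\ell_d'\in[0,1)$ are distinct, and $|\ell_d|\le4$ in $[-3,4]$. Moreover,
\begin{enumerate}[label=(\roman*)]
\item if $t\notin(-2,3)$ and $d\ne d'$, then $|\ell_d(t)-\ell_{d'}(t)|\ge k^{-k}$;
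\item if $t\in[0,1]$, then the $k^{-k}$-neighbourhood of $\{\ell_d(t):d\in J\}$ has measure at most $10/k$.
\end{enumerate}
\end{lem}

\begin{proof}
Only (i) and (ii) need a proof. In (i) let $i$ be the first index with $d_i\ne d_i'$ and put $T:=|t-i/k|\ge2$. The case $i=k$ is clear. If $i<k$, then
\begin{align*}
k^i|\ell_d(t)-\ell_{d'}(t)|&\ge T-(k-2)\sum_{m=1}^\infty k^{-m}\Big(T+\frac mk\Big)\\
&=\frac T{k-1}-\frac{k-2}{(k-1)^2}\ge\frac1k .
\end{align*}
In (ii) choose $i\in\{1,\dots,k\}$ with $|t-i/k|\le1/k$. The sum of the first $i-1$ terms of $\ell_d(t)$ takes at most $k^{i-1}$ values. The rest is at most $k^{-i}\sum_{m\ge0}(1+m)k^{-m}\le4k^{-i}$ in absolute value. So the neighbourhood is covered by $k^{i-1}$ intervals of length $10k^{-i}$.
\end{proof}

\section{Truncation in intrinsic balls}
\label{sec:truncation}

In this section $\lambda\ge1$ is fixed, and we write $|\cdot|_x$, $|\cdot|^*_x$ and $D(x,r)$. We assume one of (A1) and (A1-$n$). In the first case define $R(x)$ by $|D(x,R(x))|=1/\lambda$, and in the second case set $R(x):=1$. The function $R$ is bounded. By \eqref{eq:A1} and duality,
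\begin{align}
\label{eq:slow}
\frac{|\cdot|_y}{|\cdot|_x},\quad\frac{|\cdot|^*_y}{|\cdot|^*_x},\quad\frac{R(y)}{R(x)}\quad\text{lie in }[H^{-1},H]\quad\text{if }y\in D(x,R(x)).
\end{align}

For an open set $U\subset\R^n$ and $x\in U$ let
\[
\rho(x):=\sup\{r\le R(x):D(x,r)\subset U\}>0.
\]
The following Whitney type lemma is proved as for H\"ormander's slowly varying metrics \cite[Section 1.4]{Hor}.

\begin{lem}
\label{lem:whitney}
There are countably many points $x_j\in U$ and Lipschitz functions $\eta_j\ge0$ with the following properties, where $\rho_j:=\rho(x_j)$, $D_j:=D(x_j,\rho_j)$ and $W_j:=D(x_j,\rho_j/2)$. The constants depend only on $n$ and $H$.
\begin{enumerate}[label=(\roman*)]
\item Every point of $U$ has a neighbourhood that meets at most $C$ of the sets $W_j$.
\item $\eta_j=0$ outside $W_j$, $\sum_j\eta_j=1$ in $U$, and $|\nabla\eta_j(x)|_x\le C/\rho_j$ almost everywhere.
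\item If $z\in W_j$, then $(2H)^{-1}\le\rho(z)/\rho_j\le2H$. Moreover, the ball $D^z:=D(z,\rho(z)/(4H^2))$ satisfies $D^z\subset D_j$ and $|D^z|\ge c|D_j|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in U$ and $z\in D(x,\rho(x)/2)$. By \eqref{eq:slow},
\[
D(z,\rho(x)/(2H))\subset D(x,\rho(x))\subset U\quad\text{and}\quad R(z)\ge\rho(x)/H,
\]
so $\rho(z)\ge\rho(x)/(2H)$. If $\rho(z)\ge H\rho(x)$, then $x\in D(z,\rho(z)/2)$ and the roles of $x$ and $z$ can be exchanged. Thus $\rho(z)\le2H\rho(x)$ in any case. This gives (iii) for any choice of the points $x_j$.

Put $\|v\|_x:=2|v|_x^*/\rho(x)$ and $W(x,t):=\{y:\|y-x\|_x<t\}$. If $W(x,1)$ meets $W(y,1)$, then by the above $\|\cdot\|_x$ and $\|\cdot\|_y$ differ by a factor of at most $\Lambda:=4H^4$. Let $a:=1/(4\Lambda)$ and choose a maximal family of disjoint sets $W(x_j,a)$ with $x_j\in U$. If $W_j=W(x_j,1)$ meets $W(x,1)$, then $W(x_j,a)$ is contained in $W(x,1+2\Lambda)$ and has measure at least $(a/\Lambda)^n|W(x,1)|$. This proves (i).

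By maximality, for every $x\in U$ the set $W(x,a)$ meets some $W(x_j,a)$, and then $\|x-x_j\|_{x_j}<a+\Lambda a\le\frac12$. Hence the functions $\zeta_j(x):=(1-\|x-x_j\|_{x_j})_+$ satisfy $\sum_j\zeta_j\ge\frac12$ in $U$. They have compact support in $U$, and $|\nabla\zeta_j|_{x_j}\le2/\rho_j$ by duality. Now (ii) holds for $\eta_j:=\zeta_j/\sum_i\zeta_i$ by (i), (iii) and \eqref{eq:slow}.
\end{proof}

\begin{prop}
\label{prop:truncation}
Let $\Omega$ satisfy \eqref{eq:density}, let $w\in W^{1,\phi}_0(\Omega)$ and $G:=\phi(\cdot,\nabla w)$, and let $\lambda,M\ge1$. Suppose that either (A1) holds and $\int_{\{G>\lambda\}}G\,dx\le M$, or (A1-$n$) holds and $|w|\le M$. Then there are an open set $U\subset\R^n$ and $w_\lambda\in W^{1,\phi}_0(\Omega)$ such that, with $C=C(n,\phi,c_*,M)$,
\begin{enumerate}[label=(\roman*)]
\item $G\le\lambda$ and $w_\lambda=w$ almost everywhere outside $U$;
\item $\phi(x,\nabla w_\lambda)\le C\lambda$ almost everywhere;
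\item $|U|\le C\int_{\{G>\lambda\}}(G/\lambda)^{1/p}\,dx$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T(x):=|\nabla w(x)|_x$ if $G(x)>\lambda$, and $T(x):=0$ otherwise. Then $|\nabla w(x)|_x\le1+T(x)$ everywhere. In $\{G>\lambda\}$ we have by \eqref{eq:norm} that
\begin{align}
\label{eq:T}
1<T\le\min\{G/\lambda,\ (LG/\lambda)^{1/p}\}.
\end{align}
Let $U$ be the union of all balls $D(x,r)$ with $r\le R(x)$ and $\fint_{D(x,r)}T\,dy>1$. It contains every Lebesgue point of $T$ at which $T>1$. Thus $G\le\lambda$ almost everywhere outside $U$.

If two of these balls $D(x,r)$ and $D(x',r')$ intersect and $r'\le r$, then $D(x',r')\subset D(x,3H^2r)$ by \eqref{eq:slow}. Cover a compact subset of $U$ by finitely many of them, and select a disjoint subfamily in order of decreasing radius. This gives $|U|\le(3H^2)^n\int T\,dx$, and (iii) follows from \eqref{eq:T}.

Apply Lemma \ref{lem:whitney} to $U$. Set $c_j:=w_{D_j}$ if $W_j\subset\Omega$, and $c_j:=0$ otherwise. We claim that
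\begin{align}
\label{eq:osc}
\fint_{D_j}|w-c_j|\,dx\le C\rho_j.
\end{align}
If $W_j\not\subset\Omega$, then either $W_j\cap\Omega=\emptyset$ or $W_j$ contains a point $z\in\partial\Omega$. In both cases $|D_j\setminus\Omega|\ge c|D_j|$, in the latter by \eqref{eq:density} applied to $D^z$. Since $w=0$ outside $\Omega$, Lemma \ref{lem:poincare} and \eqref{eq:slow} show for every $j$ that
\[
\fint_{D_j}|w-c_j|\,dx\le C\rho_j\Big(1+\fint_{D_j}T\,dx\Big).
\]
If $\rho_j<R(x_j)$, then $D(x_j,r)\not\subset U$ for $r\in(\rho_j,R(x_j)]$, so the mean of $T$ over this ball is at most $1$. Letting $r\to\rho_j$ we get \eqref{eq:osc}. If $\rho_j=R(x_j)$ and we are in the case (A1), then $|D_j|=1/\lambda$ and $\fint_{D_j}T\,dx\le M$ by \eqref{eq:T}. If $\rho_j=R(x_j)$ and we are in the case (A1-$n$), then $\rho_j=1$ and $|w-c_j|\le2M$. This proves \eqref{eq:osc}.

Now define
\[
w_\lambda:=w-\sum_j\eta_j(w-c_j).
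\]
By the choice of $c_j$, every term of the series belongs to $W^{1,1}_0(\Omega)$. By \eqref{eq:osc} and the boundedness of $R$, its $W^{1,1}$-norm is at most $\int_{W_j}|\nabla w|\,dx+C_\lambda|W_j|$, with $C_\lambda$ independent of $j$. The sets $W_j\subset U$ have bounded overlap and $|U|<\infty$, so the series converges in $W^{1,1}_0(\Omega)$. Almost everywhere outside $U$ we have $w_\lambda=w$ and $\nabla w_\lambda=\nabla w$. This gives (i), and (ii) outside $U$.

In $U$ we have $w_\lambda=\sum_ic_i\eta_i$ and $\sum_i\nabla\eta_i=0$. If $z\in W_i\cap W_j$, then Lemma \ref{lem:whitney}(iii) and \eqref{eq:osc} yield
\[
|c_i-c_j|\le\fint_{D^z}\big(|w-c_i|+|w-c_j|\big)\,dx\le C\rho_i.
\]
Therefore $|\nabla w_\lambda(z)|_z=\big|\sum_i(c_i-c_j)\nabla\eta_i(z)\big|_z\le C$ for almost every $z\in W_j$, and (ii) follows from \eqref{eq:norm}.
\end{proof}

\section{Higher integrability of the gradient}
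\label{sec:higher}

One inequality on level sets takes the place of the interior and boundary Caccioppoli inequalities of \cite{Kar}.

\begin{lem}[Caccioppoli inequality on level sets]
\label{lem:caccioppoli}
Let $u$ be a $Q$-quasiminimizer of the $\K^f_\psi(\Omega)$-obstacle problem. Set $w:=u-f$, $G:=\phi(\cdot,\nabla w)$ and $h:=\phi(\cdot,\nabla f)+\phi(\cdot,\nabla\psi)$. If the assumptions of Proposition \ref{prop:truncation} hold for $w$, $\lambda$ and $M$, then \eqref{eq:level} holds with $A=A(n,\phi,Q,c_*,M)$.
\end{lem}

\begin{proof}
Take $U$ and $w_\lambda$ from Proposition \ref{prop:truncation} and let $v:=\max\{f+w_\lambda,\psi\}$. As $\psi\le u$, we have $w_\lambda\le v-f\le\max\{w_\lambda,w\}$, so $v\in\K^f_\psi(\Omega)$. Moreover $v=u$ almost everywhere in $\Omega\setminus U$, and $\phi(x,\nabla v)\le C(\lambda+h)$. By \eqref{eq:triangle} and \eqref{eq:quasi},
\begin{align*}
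\int_{\{G>\lambda\}}G\,dx&\le C\int_{U\cap\Omega}\big(\phi(x,\nabla u)+h\big)\,dx\le C\int_{U\cap\Omega}(\lambda+h)\,dx\\
&\le C\lambda|U|+C\int_{\{h>\lambda\}}h\,dx.
\end{align*}
It remains to insert the estimate for $|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $w$ and $G$ be as in Lemma \ref{lem:caccioppoli}. Since $0\le(\psi-f)_+\le w_+$, the function $\max\{f,\psi\}$ is admissible in \eqref{eq:quasi}. Hence $\int_\Omega\phi(x,\nabla u)\,dx\le Q\int_\Omega h\,dx$ and
\[
\int_\Omega G\,dx\le C\int_\Omega h\,dx.
\]
In case (a) the right-hand side is at most $CM$. In case (b) we have $0\le(u-M)_+\le w_+$, so $(u-M)_+\in W^{1,\phi}_0(\Omega)$ and $\min\{u,M\}$ is admissible. Then \eqref{eq:quasi} gives $\nabla(u-M)_+=0$, that is, $u\le M$. Testing with $\max\{u,-M\}$ gives $u\ge-M$ in the same way, so $|w|\le2M$.

In both cases Lemma \ref{lem:caccioppoli} yields \eqref{eq:level} for all $\lambda\ge1$. We apply Lemma \ref{lem:gehring} with $\lambda_0=1$ and let $k\to\infty$ to get
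\[
\int_\Omega G^{1+\varepsilon}\,dx\le C\int_\Omega\big(h+h^{1+\varepsilon}\big)\,dx\qquad\text{for }\varepsilon\le\varepsilon_0:=\frac{p-1}{2pA}.
\]
The claim follows since $\phi(x,\nabla u)\le C(G+h)$.
\end{proof}

For the local result we treat $u$ as a solution of a boundary value problem in a Euclidean ball and fill the hole.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $g:=\phi(\cdot,\nabla u)$ and let $\varepsilon\in(0,1]$ be such that $u\in L^{q(1+\varepsilon)}_\loc(\Omega)$. Every point of $\Omega$ is the centre of a Euclidean ball $B$ with $2B\Subset\Omega$ and $\int_{2B}g\,dx\le1$. Let $r$ be its radius. For $1\le s<t\le2$ choose $\eta\in C_0^\infty(tB)$ with $0\le\eta\le1$, $\eta=1$ in $sB$ and $|\nabla\eta|\le\frac2{(t-s)r}$. Put
\[
b:=\Big(1+\frac{|u|}{(t-s)r}\Big)^q,\qquad\lambda_0:=\Big(1+\int_{2B}b^{1+\varepsilon}\,dx\Big)^{1/\varepsilon}.
\]
The function $u$ is a $Q$-quasiminimizer of the $\K^f_{-\infty}(tB)$-obstacle problem with $f:=(1-\eta)u$. In the notation of Lemma \ref{lem:caccioppoli} we have $w=\eta u$, and \eqref{eq:triangle} gives
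\[
G\le C_1\max\{g,b\},\qquad h\le C_1\big(g\chi_{tB\setminus sB}+b\big),\qquad C_1=C_1(\phi)\ge1.
\]
Where $G>\lambda$, either $G\le C_1g$ or $G\le C_1b\,(C_1b/\lambda)^\varepsilon$. Hence $\int_{\{G>\lambda\}}G\,dx\le2C_1^2$ for $\lambda\ge\lambda_0$. Also $|w|\le|u|$, and $tB$ is convex. So in both cases of the theorem, \eqref{eq:level} holds in $tB$ for $\lambda\ge\lambda_0$, with a constant $A$ independent of $B,s,t$ and $\varepsilon$.

Let $\varepsilon\le\varepsilon_0:=\frac{p-1}{2pA}$ and $Z(s):=\int_{sB}\Theta_k(g)\,dx$, which is bounded by $k^\varepsilon$. As $G=g$ in $sB$, Lemma \ref{lem:gehring} gives
\begin{align*}
Z(s)&\le C\big(Z(t)-Z(s)\big)+C\int_{2B}b^{1+\varepsilon}\,dx+C\lambda_0^\varepsilon\int_{2B}(g+b)\,dx\\
&\le C\big(Z(t)-Z(s)\big)+C(t-s)^{-4q}I^2,
\end{align*}
where $I:=1+\int_{2B}(1+|u|/r)^{q(1+\varepsilon)}\,dx$. We add $CZ(s)$ to both sides, divide by $C+1$ and use Lemma \ref{lem:iteration}. This yields $Z(1)\le CI^2$ with $C$ independent of $k$. Letting $k\to\infty$ we obtain $\int_Bg^{1+\varepsilon}\,dx\le CI^2$.
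\end{proof}

The next example lives in the same range of exponents as the unbounded minimizers of \cite{Gia,Mar}.

\begin{exa}
\label{exa:unbounded}
Let $p>1$ and $\frac1p-\frac1q>\frac1{n-1}$. Write $x=(x',x_n)$ and let $\phi(\xi):=|\xi'|^p+|\xi_n|^q$. In $\Omega:=\{|x'|<\frac12,\ |x_n|<1\}$ define
\[
u(x):=x_nb(x'),\qquad b(x'):=\big(|x'|^{n-1}\log^2|x'|\big)^{-1/q}.
\]
Since $(n-1)(q-p)>pq$, we have $|\nabla b|^p\le Cb^p|x'|^{-p}\le Cb^q$. Thus $b^q\le\phi(\nabla u)\le Cb^q$. It follows that $u\in W^{1,\phi}(\Omega)\cap L^q(\Omega)$ and that $\phi(\nabla u)\notin L_\loc^{1+\varepsilon}(\Omega)$ for every $\varepsilon>0$. If $v\in u+W^{1,\phi}_0(\Omega)$, then $\int_\Omega b^{q-1}\partial_n(v-u)\,dx=0$ by Fubini's theorem. Therefore
\[
\int_{\{u\ne v\}}b^q\,dx=\int_{\{u\ne v\}}b^{q-1}\partial_nv\,dx,
\]
and by H\"older's inequality the left-hand side is at most $\int_{\{u\ne v\}}|\partial_nv|^q\,dx$. So $u$ is a quasiminimizer.
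\end{exa}

\begin{rem}
Without the obstacle, both theorems extend to vector-valued $u$ if the growth function is comparable to $\sum_\alpha\phi_\alpha(x,\nabla u^\alpha)$ and the assumptions hold for each $\phi_\alpha$. This includes $\sum_i|\partial_iu|^{p_i}$. Indeed, one applies Proposition \ref{prop:truncation} to each component $w^\alpha$, and then uses $U:=\bigcup_\alpha U_\alpha$ and $G:=\max_\alpha\phi_\alpha(\cdot,\nabla w^\alpha)$ in Lemma \ref{lem:caccioppoli}.
\end{rem}

\section{Failure of higher integrability for systems}
\label{sec:systems}

We give $\C^2$ and $\C^{2\times3}$ their real Euclidean inner products. Let $A:\C^{2\times3}\to\C^2$ be the linear map with $\A u=A(\nabla u)$, see \eqref{eq:model}. The coefficient matrices of $\A$ are real and symmetric. Hence, for $u,z:\R^3\to\C^2$, the weak form of the equation
\begin{align}
\label{eq:pde}
\Delta u+\A z=0
\end{align}
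is $\int(\nabla u\cdot\nabla w+z\cdot\A w)\,dx=0$ for $w\in C_0^\infty(\R^3;\C^2)$. We shall construct a solution for which $|\A u|^q+|z|^{q'}$, where $q'=\frac q{q-1}$, is pointwise small compared with $|\nabla u|^2$. The first lemma provides the building block. It is essential that $C_0$ does not depend on $N$.

\begin{lem}
\label{lem:block}
There is an absolute constant $C_0\ge1$ with the following property. For every $N\ge1$ there are an open box $P\ni0$ and a number $\tau_0(N)\ge1$ such that for every $\tau\ge\tau_0(N)$ there exist $v,\zeta\in C_0^\infty(P;\C^2)$ with $\Delta v+\A\zeta=0$,
\begin{gather}
\label{eq:pointwise}
\dist(\nabla v,\C\,e_1\otimes e_3)\le1,\qquad|\A v|\le\frac{C_0}\tau,\qquad|\zeta|\le C_0\tau(1+|\nabla v|),\\
\label{eq:mass}
\frac{|P|}{C_0}\le\int_{\{|\nabla v|>N\}}|\nabla v|^2\,dx\le\int_P|\nabla v|^2\,dx\le C_0|P|.
\end{gather}
The same is true with $e_2\otimes e_1$ in place of $e_1\otimes e_3$.
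\end{lem}

\begin{proof}
Exchanging $x_1$ with $x_3$, and at the same time the two components, commutes with $\Delta$ and $\A$. So the last statement follows from the first.

Let $\square:=\partial_1\partial_3-\partial_2^2$. For any $\omega\in C_0^\infty(P;\C)$ set
\[
V:=\big((\partial_2^2+\partial_3^2)\omega,\ -(\partial_1+\partial_3)\partial_2\omega\big),\qquad v:=\A V,\qquad\zeta:=-\Delta V.
\]
Then $\Delta v+\A\zeta=0$, and a direct calculation gives
\[
v=(\partial_3\square\omega,-\partial_2\square\omega),\qquad\A v=(\square^2\omega,0).
\]

Fix once and for all real functions $\chi\in C_0^\infty(-3,4)$ and $\theta\in C_0^\infty(-\frac12,\frac12)$ such that $\chi(t)=t$ in $[-2,3]$, $0\le\theta\le1$ and $c_\theta:=(\int\theta^2\,dt)^2>0$. Choose an integer $k\ge200(N+1)^2/c_\theta$, and take $J$ and $\ell_d$ from Lemma \ref{lem:besicovitch}. With $\sigma\in(0,\frac14)$ to be fixed below, let
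\begin{gather*}
P:=(-3,4)\times(-5\sigma,5\sigma)\times(-1,1),\\
s_d:=\tfrac12\sigma\ell_d',\qquad\nu_d:=(s_d^2,-s_d,1),\qquad b_d:=(1,s_d),\\
\beta_d(x):=\theta\Big(\frac{x_2-\sigma\ell_d(x_1)}{\sigma k^{-k}}\Big)\,\theta(x_3-s_d^2x_1),\qquad S_d(x):=\beta_d(x)e^{i\tau\nu_d\cdot x}.
\end{gather*}
We define $S:=\sum_{d\in J}S_d$ and $\omega:=\tau^{-3}\chi(x_1)S$. Then $\omega\in C_0^\infty(P;\C)$.

The symbol of $\square$ vanishes at $\nu_d$. So for every smooth function $\gamma$,
\[
\square(\gamma e^{i\tau\nu_d\cdot x})=e^{i\tau\nu_d\cdot x}(i\tau X_d+\square)\gamma,\qquad X_d:=\partial_1+2s_d\partial_2+s_d^2\partial_3.
\]
Since $X_d\beta_d=0$, we have $X_d(\chi\beta_d)=\chi'\beta_d$ and $X_d^2(\chi\beta_d)=\chi''\beta_d$. Collecting the leading powers of $\tau$ we find
\begin{align*}
\nabla v&=-i\chi'\sum_dS_d\,b_d\otimes\nu_d+O(\tau^{-1}),\\
\tau\A v&=-\chi''S\,e_1+O(\tau^{-1}),\\
\tau^{-1}\zeta&=-\chi\sum_dS_d\,|\nu_d|^2|b_d|^2\,b_d+O(\tau^{-1}),
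\end{align*}
where the error terms are bounded by $C(k,\sigma)/\tau$ for $\tau\ge1$. We have $|S_d|\le1$, and $b_d\to e_1$, $\nu_d\to e_3$ as $\sigma\to0$. So we can fix first $\sigma$ small and then $\tau_0$ large in such a way that for $\tau\ge\tau_0$
\[
|\nabla v+i\chi'S\,e_1\otimes e_3|\le1,\qquad|\tau\A v+\chi''Se_1|\le1,\qquad|\tau^{-1}\zeta+\chi Se_1|\le1.
\]
If $x_1\notin(-2,3)$, then by Lemma \ref{lem:besicovitch}(i) at most one $\beta_d(x)$ is non-zero, so $|S|\le1$. If $x_1\in(-2,3)$, then $\chi''=0$, $\chi'=1$ and $|\chi|\le3$, and in particular $|S|\le1+|\nabla v|$. This proves \eqref{eq:pointwise}.

The frequencies $\nu_d$ are distinct. By the Riemann--Lebesgue lemma, for every bounded interval $I$,
\[
\lim_{\tau\to\infty}\frac1{|I|}\int_{I\times\R^2}|S|^2\,dx=\#J\,k^{-k}c_\theta\sigma\in[\tfrac14c_\theta\sigma,\ c_\theta\sigma].
\]
Note that $|P|=140\sigma$. After increasing $\tau_0$, the choice $I=(-3,4)$ gives the upper bound in \eqref{eq:mass}. The choice $I=(0,1)$ gives $\int_Y|S|^2\,dx\ge c_\theta\sigma/5$, where $Y:=\{x\in P:0<x_1<1,\ S(x)\ne0\}$. By Lemma \ref{lem:besicovitch}(ii) we have $|Y|\le20\sigma/k$. Hence, by the choice of $k$,
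\[
\int_{Y\cap\{|S|>N+1\}}|S|^2\,dx\ge\frac{c_\theta\sigma}5-(N+1)^2\frac{20\sigma}k\ge\frac{c_\theta\sigma}{10}.
\]
In this set $|\nabla v|\ge|S|-1>N$ and $|\nabla v|\ge|S|/2$. The lower bound in \eqref{eq:mass} follows.
\end{proof}

Let $\kappa:=1-2/q\in(0,1)$, so that $(1-\kappa)q=(1+\kappa)q'=2$. For $\delta>0$ define the open set
\[
\E_\delta:=\big\{(\xi,y)\in\C^{2\times3}\times\C^2:\ |A\xi|<\delta|\xi|^{1-\kappa},\ |y|<\delta|\xi|^{1+\kappa}\big\}.
\]
Fix $\delta\in(0,\frac14)$ and put $a:=\delta^2/C_0^2\le\frac1{16}$. Fix also an integer $N_0$ with $(aN_0)^{\min\{\kappa,1-\kappa\}}\ge32$, and set $m(N):=(C_0\tau_0(N)/\delta)^{1/\kappa}$. The next lemma is one step of the iteration.

\begin{lem}
\label{lem:step}
Let $N\ge N_0$, $m\ge m(N)$ and $\eta>0$. Let $u,z\in C^\infty(\R^3;\C^2)$ solve \eqref{eq:pde}. Suppose that $(\nabla u,z)\in\E_\delta$ and $|\nabla u|\ge m$ in a non-empty bounded open set $U$. Then there are a solution $(\tilde u,\tilde z)$ of \eqref{eq:pde} and an open set $\tilde U\subset U$ such that
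\begin{enumerate}[label=(\roman*)]
\item $\tilde u-u,\ \tilde z-z\in C_0^\infty(U;\C^2)$ and $|\tilde u-u|\le\eta$;
\item $(\nabla\tilde u,\tilde z)\in\E_{32\delta}$ in $U$;
\item $(\nabla\tilde u,\tilde z)\in\E_\delta$ and $|\nabla\tilde u|\ge aNm/2$ in $\tilde U$;
\item the energies $E:=\int_U|\nabla u|^2\,dx$ and $\tilde E:=\int_{\tilde U}|\nabla\tilde u|^2\,dx$ satisfy
\[
\int_U|\nabla(\tilde u-u)|^2\,dx\le\frac E{16},\qquad\frac{a^2}{16C_0}E\le\tilde E\le\frac E4.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_0\in U$, $\xi_0:=\nabla u(x_0)$, $\mu:=|\xi_0|$ and $\tau:=\delta\mu^\kappa/C_0\ge\tau_0(N)$. The lines $\C\,e_1\otimes e_3$ and $\C\,e_2\otimes e_1$ are orthogonal, so the projection of $\xi_0$ onto one of them has length at most $\mu/\sqrt2$. For $\xi_1$ in that line,
\[
|\xi_0+\xi_1|^2\ge\mu^2+|\xi_1|^2-\sqrt2\,\mu|\xi_1|\ge\tfrac19(\mu+|\xi_1|)^2.
\]
Take $P$, $v$ and $\zeta$ from Lemma \ref{lem:block} for this line and this $\tau$. In $\overline P$ set
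\[
\xi:=\xi_0+a\mu\nabla v,\qquad y:=z(x_0)+a\mu\zeta,\qquad t:=1+a|\nabla v|.
\]
The three estimates in \eqref{eq:pointwise} give, respectively,
\begin{align*}
|\xi|&\ge\tfrac13\big(\mu+a\mu(|\nabla v|-1)\big)-a\mu=\tfrac13\mu(t-4a)\ge\tfrac14\mu t,\\
|A\xi|&<\delta\mu^{1-\kappa}+a\mu C_0/\tau=2\delta\mu^{1-\kappa},\\
|y|&<\delta\mu^{1+\kappa}+a\mu C_0\tau(1+|\nabla v|)\le2\delta\mu^{1+\kappa}t.
\end{align*}
Consequently
\[
|A\xi|<8\delta\,t^{\kappa-1}|\xi|^{1-\kappa},\qquad|y|<32\delta\,t^{-\kappa}|\xi|^{1+\kappa}.
\]
Thus $(\xi,y)$ maps $\overline P$ onto a compact subset of $\E_{32\delta}$. By the choice of $N_0$, it maps $\{|\nabla v|\ge N\}$ onto a compact subset of $\E_\delta$.

For $r>0$ consider the box $P':=x_0+rP$, its open subset $P'':=x_0+r\{|\nabla v|>N\}$, and the functions
\[
v'(x):=a\mu r\,v\Big(\frac{x-x_0}r\Big),\qquad\zeta'(x):=a\mu\,\zeta\Big(\frac{x-x_0}r\Big),
\]
which solve \eqref{eq:pde}. For all sufficiently small $r$ we have $\overline{P'}\subset U$ and $|v'|\le\eta$. By the continuity of $\nabla u$ and $z$, for small $r$ we also have $\frac12\mu^2\le|\nabla u|^2\le2\mu^2$ in $P'$, and the pair $(\nabla u+\nabla v',z+\zeta')$ belongs to $\E_{32\delta}$ in $P'$ and to $\E_\delta$ in $P''$. In $P''$ we have $|\nabla v'|\ge aN\mu\ge2|\nabla u|$, and so
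\[
\tfrac12aNm\le\tfrac12|\nabla v'|\le|\nabla u+\nabla v'|\le2|\nabla v'|\qquad\text{in }P''.
\]
Finally, \eqref{eq:mass} and $2C_0a^2\le\frac1{16}$ give
\[
\frac{a^2}{2C_0}\int_{P'}|\nabla u|^2\,dx\le\int_{P''}|\nabla v'|^2\,dx\le\int_{P'}|\nabla v'|^2\,dx\le\frac1{16}\int_{P'}|\nabla u|^2\,dx.
\]

The boxes $\overline{P'}$ obtained in this way have only two shapes, and they cover $U$ finely. By Vitali's covering theorem, finitely many disjoint ones carry at least half of $E$. We add the corresponding pairs $(v',\zeta')$ to $(u,z)$ and let $\tilde U$ be the union of the sets $P''$. Then (i)--(iii) hold, and (iv) follows by summing over the boxes and using the last two displays.
\end{proof}

We can now construct the counterexample.

\begin{proof}[Proof of Theorem \ref{thm:systems}]
Let $m_1:=m(N_0)$, $u_1(x):=m_1x_3e_1$, $z_1:=0$ and $U_1:=\frac12B$. Since $\A u_1=0$, we have $(\nabla u_1,z_1)\in\E_\delta$. Given $u_j,z_j,U_j$ and $m_j\ge m_1$, let $N_j$ be the largest integer $N\in[N_0,N_0+j]$ with $m(N)\le m_j$. Lemma \ref{lem:step} with $N=N_j$, $m=m_j$ and $\eta=2^{-j}$ produces $u_{j+1},z_{j+1}$ and $U_{j+1}$. We set $m_{j+1}:=aN_jm_j/2\ge16m_j$. Since $m_j\to\infty$, also $N_j\to\infty$. Write $E_j:=\int_{U_j}|\nabla u_j|^2\,dx$.

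By (i) and (iv) of Lemma \ref{lem:step}, the functions $u_j$ converge uniformly and in $W^{1,2}_\loc(\R^3)$ to a continuous function $u$. It equals $u_1$ outside $\frac12B$, and
\begin{align}
\label{eq:tail}
\|\nabla u-\nabla u_j\|_{L^2}\le\tfrac14\sum_{i\ge j}E_i^{1/2}\le\tfrac12E_j^{1/2}.
\end{align}
The sets $U_j$ decrease and $|U_j|\le E_j/m_j^2\to0$. So at almost every point the sequence $(\nabla u_j,z_j)$ is eventually constant. Its limit $(\nabla u,z)$ belongs to $\E_{32\delta}$, whence
\begin{align}
\label{eq:small}
|\A u|^q+|z|^{q'}\le C(q)\,\delta\,|\nabla u|^2\qquad\text{a.e.}
\end{align}
The same bound for $(u_j,z_j)$ shows that $(z_j)$ is bounded in $L^{q'}$. Thus $z_j\to z$ weakly in $L^{q'}$, and $(u,z)$ is a weak solution of \eqref{eq:pde} in $\R^3$. Let $w\in W^{1,1}_0(B;\C^2)$ with $\phi_q(\nabla w)\in L^1(B)$. Mollification of the zero extension of $w$ approximates $\nabla w$ in $L^2$ and $\A w$ in $L^q$. Therefore
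\begin{align}
\label{eq:weak}
\int_B\big(\nabla u\cdot\nabla w+z\cdot\A w\big)\,dx=0.
\end{align}

Let $\varepsilon>0$. By \eqref{eq:tail} we have $\int_{U_j}|\nabla u|^2\,dx\ge E_j/4$, and H\"older's inequality gives
\[
\int_{\frac12B}|\nabla u|^{2+\varepsilon}\,dx\ge\frac{E_j}4\Big(\frac{E_j}{4|U_j|}\Big)^{\varepsilon/2}\ge\frac{E_j}4\Big(\frac{m_j}2\Big)^\varepsilon.
\]
When $j$ increases by one, the right-hand side is multiplied by at least $\frac{a^2}{16C_0}(aN_j/2)^\varepsilon$, and this factor tends to infinity. Hence $\nabla u\notin L^{2+\varepsilon}(\frac12B)$.

It remains to find the integrand. Define
\begin{align*}
y(x)&:=2(1+\delta)z-\delta q|\A u|^{q-2}\A u,\\
\ell(x,\xi)&:=2\nabla u(x)\cdot\xi-|\nabla u(x)|^2+y(x)\cdot A\xi-|y(x)|^{q'}.
\end{align*}
Young's inequality gives $\ell(x,\xi)\le\phi_q(\xi)$. By \eqref{eq:small} there is $C_2=C_2(q)$ such that
\[
\ell(x,\nabla u)\ge|\nabla u|^2-|\A u|^q-2|y|^{q'}\ge(1-C_2\delta)\phi_q(\nabla u)\qquad\text{a.e.}
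\]
We take $\delta$ from the start so small that $1+\delta\le Q(1-C_2\delta)$, and set
\[
F_0(x,\xi):=\delta\phi_q(\xi)+\max\{(1-C_2\delta)\phi_q(\xi),\ \ell(x,\xi)\},\qquad F:=\frac{F_0}{1-C_2\delta}.
\]
Then $F$ is a Carath\'eodory function, strictly convex in $\xi$, and $\phi_q\le F\le Q\phi_q$. At $\xi=\nabla u(x)$ the maximum is attained by the affine function $\ell(x,\cdot)$. So the convexity of $\phi_q$ and the definition of $y$ give
\[
F_0(x,\nabla u+\nabla w)\ge F_0(x,\nabla u)+2(1+\delta)\big(\nabla u\cdot\nabla w+z\cdot\A w\big).
\]
The energy of $u$ is finite by \eqref{eq:small}. Integrating over $B$ and using \eqref{eq:weak}, we see that $u$ minimizes $\int_BF(x,\nabla u)\,dx$ among functions with the boundary values $u_1$. Uniqueness follows from strict convexity.
\end{proof}

\begin{rem}
The example has three independent variables and four real components. We have not decided whether higher integrability can fail for systems in the plane, or for systems with two or three components.
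\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco: Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr.: Convex integration and the $L^p$ theory of elliptic equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

\bibitem{BRS} F. B\"auerlein, S. Ricc\`o and L. Sch\"atzler: Global higher integrability and Hardy inequalities for double-phase functionals under a capacity density condition, arXiv:2503.21580.

\bibitem{BB} P. Bousquet and L. Brasco: Lipschitz regularity for orthotropic functionals with nonstandard growth conditions, Rev. Mat. Iberoam. 36 (2020), 1989--2032.

\bibitem{BBL} P. Bousquet, L. Brasco and C. Leone: Singular orthotropic functionals with nonstandard growth conditions, arXiv:2211.07308.

\bibitem{CGSW} I. Chlebicka, P. Gwiazda, A. \'Swierczewska-Gwiazda and A. Wr\'oblewska-Kami\'nska: \emph{Partial Differential Equations in Anisotropic Musielak--Orlicz Spaces}, Springer, 2021.

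\bibitem{Cia} A. Cianchi: Local boundedness of minimizers of anisotropic functionals, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 147--168.

\bibitem{CF} A. Cianchi and N. Fusco: Gradient regularity for minimizers under general growth conditions, J. Reine Angew. Math. 507 (1999), 15--36.

\bibitem{CSV} S. Ciani, I. I. Skrypnik and V. Vespri: On the local behavior of local weak solutions to some singular anisotropic elliptic equations, arXiv:2109.07996.

\bibitem{CPR} A. Clop, A. Passarelli di Napoli and S. Russo: Regularity for minimizers of non autonomous singular functionals with anisotropic growth, arXiv:2606.24293.

\bibitem{CM} M. Colombo and G. Mingione: Regularity for double phase variational problems, Arch. Ration. Mech. Anal. 215 (2015), 443--496.

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri: Remarks on local boundedness and local H\"older continuity of local weak solutions to anisotropic $p$-Laplacian type equations, arXiv:1610.09509.

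\bibitem{DKS} L. Diening, C. Kreuzer and E. S\"uli: Finite element approximation of steady flows of incompressible fluids with implicit power-law-like rheology, SIAM J. Numer. Anal. 51 (2013), 984--1015.

\bibitem{ELM} L. Esposito, F. Leonetti and G. Mingione: Sharp regularity for functionals with $(p,q)$ growth, J. Differential Equations 204 (2004), 5--55.

\bibitem{Fef} C. Fefferman: The multiplier problem for the ball, Ann. of Math. (2) 94 (1971), 330--336.

\bibitem{FS1} N. Fusco and C. Sbordone: Higher integrability of the gradient of minimizers of functionals with nonstandard growth conditions, Comm. Pure Appl. Math. 43 (1990), 673--683.

\bibitem{FS2} N. Fusco and C. Sbordone: Local boundedness of minimizers in a limit case, Manuscripta Math. 69 (1990), 19--25.

\bibitem{Geh} F. W. Gehring: The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973), 265--277.

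\bibitem{Gia} M. Giaquinta: Growth conditions and regularity, a counterexample, Manuscripta Math. 59 (1987), 245--248.

\bibitem{GG} M. Giaquinta and E. Giusti: On the regularity of the minima of variational integrals, Acta Math. 148 (1982), 31--46.

\bibitem{Giu} E. Giusti: \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{HH} P. Harjulehto and P. H\"ast\"o: \emph{Orlicz Spaces and Generalized Orlicz Spaces}, Lecture Notes in Mathematics 2236, Springer, 2019.

\bibitem{HHK} P. Harjulehto, P. H\"ast\"o and A. Karppinen: Local higher integrability of the gradient of a quasiminimizer under generalized Orlicz growth conditions, Nonlinear Anal. 177 (2018), 543--552.

\bibitem{Has} P. H\"ast\"o: A fundamental condition for harmonic analysis in anisotropic generalized Orlicz spaces, J. Geom. Anal. 33 (2023), article 7.

\bibitem{HL} V. Hietanen and M. Lee: Self-improving property for certain degenerate functionals with generalized Orlicz growth, arXiv:2511.20898.

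\bibitem{Hor} L. H\"ormander: \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Kar} A. Karppinen: Global continuity and higher integrability of a minimizer of an obstacle problem under generalized Orlicz growth conditions, arXiv:1908.06615.

\bibitem{KL} J. Kinnunen and J. L. Lewis: Very weak solutions of parabolic systems of $p$-Laplacian type, Ark. Mat. 40 (2002), 105--132.

\bibitem{Lew} J. L. Lewis: On very weak solutions of certain elliptic systems, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{Mar} P. Marcellini: Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions, J. Differential Equations 90 (1991), 1--30.

\bibitem{Mey} N. G. Meyers: An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

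\bibitem{Sch} M. Sch\"affner: Higher integrability for variational integrals with non-standard growth, arXiv:2005.05115.

\bibitem{Wol} T. Wolff: Recent work connected with the Kakeya problem, in \emph{Prospects in Mathematics}, Amer. Math. Soc., 1999, 129--162.

\bibitem{Zhi} V. V. Zhikov: On some variational problems, Russian J. Math. Phys. 5 (1997), 105--116.

\end{thebibliography}

\end{document}
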